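\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Directional square functions: a short proof]
{A short proof of the sharp bounds for directional square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal derived sharp estimates
for conical square functions from an embedding theorem for directional Carleson
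sequences. We prove the embedding in less than a page, using only the
one-dimensional maximal theorem. The argument removes a hypothesis and a doubly
logarithmic loss, and it reproves Katz's sharp weak type bound for maximal
averages along $N$ directions. We then give self-contained proofs of the conical
estimates, including the endpoint and sharpness, and recover the bound for the
polygon multiplier.
\end{abstract}

\maketitle

\section{Motivation and main results}

Fefferman's disproof of the disc conjecture \cite{F71} showed that multipliers
with many singular directions are sensitive to Besicovitch sets. When only $N$
directions are involved the resulting loss is finite, and the problem is to find
its size. C\'ordoba obtained logarithmic bounds for the regular polygon
\cite{C77} and for the square function of $N$ equal sectors \cite{C82}. For
maximal averages along $N$ arbitrary directions the sharp bounds are due to Katz
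\cite{Katz}; see \cite{DP} for a recent survey. The sharp bounds for square
functions, which are directional versions of Rubio de Francia's inequality
\cite{RdF}, were found by Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal
\cite{ADHPR}. This paper gives a simpler proof of their theorem.

\subsection*{Reversing the order of summation}
The method of \cite{ADHPR} has two steps. The square of the square function is
first reduced to a sum $T(a)=\sum_R a_R\ind_R/|R|$ over parallelograms with $N$
slopes, whose coefficients satisfy a Carleson condition. An embedding theorem then
bounds $T(a)$ in $L^2$. The embedding is the hard step. Following Katz
\cite{Katz} and Bateman \cite{Bat}, one expands $\|T(a)\|_2^2$, fixes the
\emph{longer} parallelogram of each pair, and sums over the shorter ones, of all
slopes. To show that this sum has exponential tails, \cite{ADHPR} uses a stopping
time, an iteration, an a priori bound and a bootstrap.

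We fix the \emph{shorter} parallelogram and sum over the longer ones of a
\emph{single} slope. Above the base of the shorter parallelogram this sum is a
function of one variable. It is therefore controlled by the vertical maximal
function, whose distribution function can be integrated directly. None of the four
devices above is needed. The result, Theorem~\ref{thm:C} in
Section~\ref{sec:emb}, is stronger than the embedding of \cite{ADHPR}.

The expansion of the square comes from the works just cited. Replacing the shorter
parallelogram by one parallel to the longer, and averaging in a fixed transversal
direction, are familiar ideas from Str\"omberg \cite{Str}, Alfonseca, Soria and
Vargas \cite{ASV}, and Lacey and Li \cite{LL}. Vertical averages also appear in
the recent work \cite{Convex} on lacunary directions. Our contribution is to
combine them with the order of summation above, which yields the sharp power of
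$\log N$ in one step. As far as we know, this is also a new proof of Katz's weak
type theorem.

\subsection*{Sharp conical estimates}
Fix a smooth function $\beta$ supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$. For an interval $\tau\subset[0,2\pi)$ with center $c_\tau$,
let $C_\tau^\circ$ be the Fourier multiplier on $\R^2$ with symbol
$\beta(2(\arg\xi-c_\tau)/|\tau|)$.

\begin{theorem}\label{thm:A}
For any $N\ge2$ intervals $\tau$ with $\sum_\tau\ind_\tau\lesssim1$, and any
measurable set $E$,
\begin{align}
\|\{C_\tau^\circ f\}\|_{L^p(\ell^2)}
 &\lesssim_p(\log N)^{\frac12-\frac1p}\|f\|_p,\qquad 2\le p<4,\label{eq:p}\\
\|\{C_\tau^\circ(f\ind_E)\}\|_{L^4(\ell^2)}
 &\lesssim(\log N)^{\frac14}|E|^{\frac14}\|f\|_\infty.\label{eq:4}
\end{align}
The dependence on $N$ is optimal in both estimates.
\end{theorem}

We deduce this from the same estimates for rectangles, Theorem~\ref{thm:D}, where
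the factor $\log\log N$ of \cite[\S6]{ADHPR} no longer appears. The reduction to
the embedding needs no wave packet expansions: our coefficients are suprema over
tiles. As in \cite{ADHPR}, the Carleson condition rests on Journ\'e's lemma, and
we prove the version we need. The only results taken for granted in the proof of
Theorem~\ref{thm:A} are the one-dimensional maximal theorem, the inequalities of
Sobolev and Littlewood--Paley, Plancherel's theorem and real interpolation.

\subsection*{The polygon multiplier}
For completeness we also recover the following application from \cite{ADHPR}.

\begin{theorem}\label{thm:B}
If $\mathcal P$ is a regular $N$-gon, then
\[
\|\ind_{\mathcal P}(D)f\|_p\lesssim_p(\log N)^{4|\frac12-\frac1p|}\|f\|_p,
\qquad \tfrac43<p<4.
\]
\end{theorem}

Throughout, $m(D)$ is the multiplier with symbol $m$, $\avg{g}_E$ is the mean of
$g$ on $E$, and $cP$ is the concentric dilate of $P$. Dyadic intervals are
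half-open.

\section{An embedding inequality for directional Carleson sequences}\label{sec:emb}

\subsection{Parallelograms and hulls}
For $s\in\R$ and bounded intervals $I,J$, let
\[
I\times_sJ=\{(x,y):x\in I,\ y-sx\in J\}
\]
be the parallelogram with \emph{slope} $s$ and \emph{base} $I$. We write $I_Q$ for
the base of $Q$. The \emph{$s$-hull} of $Q=I\times_\sigma J$ is the smallest
parallelogram of slope $s$ containing it:
\[
Q^s=I\times_sK,\qquad K=J+(\sigma-s)I.
\]
If $(x,y)$ is uniformly distributed in $Q$, then $y-sx$ is the sum of independent
uniform variables on $J$ and $(\sigma-s)I$. Its density is at most
$1/\max(|J|,|\sigma-s||I|)\le2/|K|$. Hence
\begin{equation}\label{eq:hull}
\avg{\psi(y-sx)}_Q\le2\avg{\psi}_K\qquad\text{for all }\psi\ge0.
\end{equation}
We also note that parallelograms $P_i$ with a common slope satisfy
\begin{equation}\label{eq:dil}
\Big|\bigcup cP_i\Big|\le c^2\Big|\bigcup P_i\Big|,\qquad c\ge1.
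\end{equation}
To see this, apply the inequality $|\bigcup cI_i|\le c|\bigcup I_i|$ for intervals
on lines of that slope, and then on vertical lines.

\subsection{The embedding theorem}
Let $S$ be a set of $N$ slopes. Let $\mathcal R$ be a countable family of
parallelograms with dyadic bases and slopes in $S$, repetitions being allowed.

\begin{definition}\label{def:carl}
Nonnegative numbers $a=\{a_R\}_{R\in\mathcal R}$ form a \emph{Carleson sequence} if
\[
\sum_{Q\in\mathcal L}a_Q\le\Big|\bigcup_{Q\in\mathcal L}Q^s\Big|
\qquad\text{for all }s\in S\text{ and all finite }\mathcal L\subset\mathcal R.
\]
We set $T(a)=\sum_Ra_R\ind_R/|R|$.
\end{definition}

\begin{theorem}\label{thm:C}
Every Carleson sequence satisfies
\[
\|T(a)\|_2^2\le\big(8+16\log(16N)\big)\sum_Ra_R .
\]
\end{theorem}

\begin{remark}
In \cite[\S2]{ADHPR}, slopes lie in $[-1,1]$ and parallelograms have $|I|\ge|J|$.
The condition there is $\sum_{\mathcal L}a_Q\le|\bigcup\mathcal T|$ whenever
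$\mathcal T$ is a family of such parallelograms with a common slope $s\in S$, and
each $Q\in\mathcal L$ lies in a member of $\mathcal T$. Since $|K|\le3|I|$ in that
setting, we may take $\mathcal T$ to consist of the sets
$3I\times_sK\subset3Q^s$. By \eqref{eq:dil}, $a/9$ then satisfies
Definition~\ref{def:carl}. Thus Theorem~\ref{thm:C} contains the embedding of
\cite{ADHPR}, without its hypothesis on maximal operators and without its factor
$(\log\log N)^\gamma$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:C}}
By monotone convergence we may assume that $\mathcal R$ is finite. Write $T=T(a)$,
so that $\|T\|_1=\sum a_R$. Let $T_s$ be the part of $T$ coming from the
parallelograms of slope $s$, and let $T_s^Q$ be the part of $T_s$ coming from those
$R$ with $I_R\supseteq I_Q$. Intersecting parallelograms have nested bases, so
\begin{equation}\label{eq:expand}
\|T\|_2^2=\sum_{Q,R}a_Qa_R\frac{|Q\cap R|}{|Q||R|}
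\le2\sum_{s\in S}\sum_Qa_Q\avg{T_s^Q}_Q .
\end{equation}

Let $\M$ be the uncentered Hardy--Littlewood maximal operator in the variable $y$.
For $x\in I_Q$ we have $T_s^Q(x,y)=\psi(y-sx)$, where $\psi\ge0$ does not depend
on $x$. Hence the mean of $T_s^Q$ over \emph{every} vertical section of
$Q^s=I_Q\times_sK$ equals $\avg{\psi}_K$. Since $T_s^Q\le T_s$, inequality
\eqref{eq:hull} gives
\[
\avg{T_s^Q}_Q\le2\inf_{Q^s}\M T_s .
\]
If this infimum exceeds $\lambda$, then $Q^s\subset\{\M T_s>\lambda\}$. By the
Carleson condition,
\begin{equation}\label{eq:layer}
\sum_Qa_Q\inf_{Q^s}\M T_s\le
\int_0^\infty\min\big(\|T\|_1,\,|\{\M T_s>\lambda\}|\big)\,d\lambda .
\end{equation}
The operator $\M$ has weak type $(1,1)$ with constant $2$, and
$(\M g)^2\le\M(g^2)$. The integrand is therefore at most each of
\[
\|T\|_1,\qquad 2\|T_s\|_1/\lambda,\qquad 2\|T_s\|_2^2/\lambda^2 .
\]
Use these bounds on $(0,\frac1N)$, $(\frac1N,16)$ and $(16,\infty)$ respectively.
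The integral in \eqref{eq:layer} is at most
\[
\tfrac1N\|T\|_1+2\log(16N)\|T_s\|_1+\tfrac18\|T_s\|_2^2 .
\]
The functions $T_s$ are nonnegative and add up to $T$, so
$\sum_s\|T_s\|_1=\|T\|_1$ and $\sum_s\|T_s\|_2^2\le\|T\|_2^2$. Returning to
\eqref{eq:expand}, we obtain
\[
\|T\|_2^2\le\big(4+8\log(16N)\big)\|T\|_1+\tfrac12\|T\|_2^2 .
\]
The last term is finite and can be absorbed. \qed

\subsection{The directional maximal function}
The following consequence is needed only for Theorem~\ref{thm:B}. Given a set $V$
of $N\ge2$ directions, let $\M_V$ be the maximal operator over open rectangles with
a side along some $v\in V$. By Lebesgue differentiation, it dominates the
one-dimensional maximal function along each $v\in V$ almost everywhere.

\begin{corollary}[Katz \cite{Katz}]\label{cor:katz}
We have $\|\M_V\|_{L^2\to L^{2,\infty}}\lesssim(\log N)^{1/2}$ and
$\|\M_V\|_{L^q\to L^q}\lesssim_q(\log N)^{1/q}$ for $2<q<\infty$.
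\end{corollary}

\begin{proof}
By symmetry, consider only rectangles whose long side has slope in $[-1,1]$. Each
lies in a parallelogram of that slope and of comparable area. Cover its base by two
dyadic intervals of equal, comparable length. We see that each point of
$\{\M_Vf>\lambda\}$ is interior to $3R$ for some parallelogram $R$ with dyadic base
and $\avg{|f|}_R\gtrsim\lambda$. At most $2N$ slopes occur. A compact subset $E$ of
the level set thus splits into finitely many disjoint sets $F_R\subset3R$. By
\eqref{eq:dil}, $a_R=|F_R|/9$ is a Carleson sequence, and
\[
\lambda|E|\lesssim\sum_Ra_R\avg{|f|}_R=\int|f|\,T(a)
\lesssim\|f\|_2(|E|\log N)^{1/2}.
\]
This is the first estimate. Interpolation with $L^\infty$ gives the second.
\end{proof}

\section{Tiles and the Carleson condition}\label{sec:tiles}

\subsection{Admissible symbols and their tiles}
A countable family of smooth symbols $\{m_\omega\}$ is \emph{admissible with $N$
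directions} if the following hold, with uniform constants.
\begin{itemize}
\item[(i)] The supports of the $m_\omega$ have bounded overlap almost everywhere.
\item[(ii)] Each $m_\omega$ is supported in a rectangle with sides
$\delta\le\Delta$ along orthonormal vectors $e,e^\perp$, and
$|\partial_e^{i}\partial_{e^\perp}^{j}m_\omega|\lesssim\delta^{-i}\Delta^{-j}$ for
$i+j\le2$. The rectangle depends on $\omega$.
\item[(iii)] The vector $e$ takes at most $N$ values.
\end{itemize}
After splitting the family in two and exchanging coordinates, we may assume that
each $e$ is parallel to some $(1,s)$ with $|s|\le1$. Let $c$ be the center of the
rectangle, let $L\simeq1/\delta$ be a power of $2$, and let $h=1/\Delta$. Define
$A=A_\omega$ and $\mu_\omega$ by
\[
A(w_1,w_2)=(Lw_1,\,sLw_1+hw_2),\qquad
m_\omega(\xi)=\mu_\omega\big(A^{\mathsf T}(\xi-c)\big).
\]
Since $A^{\mathsf T}\zeta=(L(\zeta_1+s\zeta_2),h\zeta_2)$, the function $\mu_\omega$
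is supported in a fixed ball. The columns of $A^{-\mathsf T}$ are $(1/L,0)$ and
$(-s,1)/h$, so (ii) gives $\|\mu_\omega\|_{C^2}\lesssim1$.

The \emph{tiles} of $\omega$ are the parallelograms $A(n+[0,1)^2)$, $n\in\Z^2$. They
have slope $s$ and dyadic bases, and they partition the plane. Each tile $Q$ carries
its label $\omega$, and for $f\in L^2$ we put
\[
a_Q(f)=|Q|\sup_Q|m_\omega(D)f|^2 .
\]
It is immediate that
\begin{equation}\label{eq:dom}
\sum_\omega|m_\omega(D)f|^2\le\sum_Qa_Q(f)\frac{\ind_Q}{|Q|}.
\end{equation}

\subsection{Orthogonality estimates}

\begin{lemma}\label{lem:global}
We have $\sum_Qa_Q(f)\lesssim\|f\|_2^2$. The same holds with each $\mu_\omega$
replaced by $\partial^\gamma\mu_\omega$, $|\gamma|\le2$.
\end{lemma}

\begin{proof}
The function $F(w)=e^{-ic\cdot Aw}\,(m_\omega(D)f)(Aw)$ has spectrum in a fixed
ball. Sobolev's inequality on unit squares gives
\[
\sum_{n\in\Z^2}\sup_{n+[0,1)^2}|F|^2\lesssim\|F\|_{H^2}^2\lesssim\|F\|_2^2 .
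\]
After changing variables, this says that the tiles of $\omega$ contribute
$O(\|m_\omega(D)f\|_2^2)$. Sum in $\omega$ using Plancherel's theorem and (i). We
have used only the support and the boundedness of $\mu_\omega$, so the second
assertion follows too.
\end{proof}

We localize by a polynomial weight, as in \cite{Lac} and \cite[\S4]{ADHPR}. For a
parallelogram $P$, let $\rho_P=1+u^2+v^2$, where $(u,v)$ are affine coordinates in
which $\overline P=[-1,1]^2$.

\begin{lemma}\label{lem:local}
For every parallelogram $P$, we have
$\sum_{Q\subset P}a_Q(f)\lesssim\|f/\rho_P\|_2^2$.
\end{lemma}

\begin{proof}
Let $g=f/\rho_P$ and $\widehat{k_\omega}=\mu_\omega$. Then
\[
m_\omega(D)f(z)=\int e^{ic\cdot Aw}k_\omega(w)\,\rho_P(z-Aw)\,g(z-Aw)\,dw .
\]
Suppose that $z\in Q\subset P$, where $Q$ is a tile of $\omega$. The point $z$ and
the edge vectors of $Q$, which are the columns of $A$, have bounded
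$(u,v)$-coordinates. Thus $\rho_P(z-Aw)$ is a quadratic polynomial in $w$ with
bounded coefficients. Multiplying $k_\omega$ by $w^\gamma$ replaces $\mu_\omega$ by
$i^{|\gamma|}\partial^\gamma\mu_\omega$. Consequently
$a_Q(f)\lesssim\sum_{|\gamma|\le2}a_Q^\gamma(g)$, where $a_Q^\gamma$ is formed with
$\partial^\gamma\mu_\omega$. Now apply Lemma~\ref{lem:global}.
\end{proof}

\subsection{The Carleson condition}
We pass from one parallelogram to a union by a form of Journ\'e's lemma. The lemma
and its proof are classical \cite{Jou,Pip}; the proof is postponed to
\S\ref{ss:journe}.

\begin{lemma}\label{lem:journe}
Let $U$ be the union of finitely many dyadic rectangles $P=I\times J$, none
contained in another. There are a set $\widetilde U$ and integers $j_P\ge0$ such
that
\[
|\widetilde U|\lesssim|U|,\qquad 2^{j_P}P\subset\widetilde U,\qquad
\sum_P4^{-j_P}|P|\lesssim|U| .
\]
\end{lemma}

\begin{proposition}\label{prop:carl}
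If $f\in L^2$ and $|f|\le1$, then $\{a_Q(f)\}$ is a bounded multiple of a Carleson
sequence.
\end{proposition}

\begin{proof}
Fix a slope $s$ and a finite family $\mathcal L$ of tiles. In the coordinates
$(x,y-sx)$, each hull $Q^s$ is a rectangle $I\times K$ with $I$ dyadic. Choose a
dyadic interval $J\subset K$ with $|J|\ge|K|/4$, so that $K\subset7J$. Apply
Lemma~\ref{lem:journe} to the maximal rectangles $P$ among these $I\times J$. Then
$U\subset\bigcup_{\mathcal L}Q^s$, and every $Q\in\mathcal L$ lies in some $7P$.

Split $f=f\ind_{\widetilde U}+f\ind_{\widetilde U^c}$. Use Lemma~\ref{lem:global}
for the first term and Lemma~\ref{lem:local} for the second:
\[
\sum_{Q\in\mathcal L}a_Q(f)\lesssim|\widetilde U|
+\sum_P\int_{(2^{j_P}P)^c}\rho_{7P}^{-2}
\lesssim|U|+\sum_P4^{-j_P}|P|\lesssim|U| .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:journe}}\label{ss:journe}
Let $I^j$ be the $j$-th dyadic ancestor of $I$. For a finite union $W$ of dyadic
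rectangles, let $W'$ be the union of the dyadic rectangles having more than half
their area in $W$. This is again a finite union. The one-dimensional maximal
theorem on $L^2$, applied in each variable, gives $|W'|\lesssim|W|$.

Fix $j\ge1$. Let $G_I$ be the union of the dyadic $J$ with $I\times J\subset W$ and
$I^j\times J\not\subset W'$. We claim that
\begin{equation}\label{eq:oneside}
\sum_I|I|\,|G_I|\le2j|W| .
\end{equation}
Put $E_I=\{y:I\times\{y\}\subset W\}$. Each such $J$ lies in $E_I$, and at most half
of it lies in $E_{I^j}$. Summing over the maximal $J$ gives
$|G_I|\le2|E_I\setminus E_{I^j}|$. The sets $I\times(E_I\setminus E_{I^j})$ lie in
$W$ and cover each point at most $j$ times. This proves \eqref{eq:oneside}.

For $P=I\times J$, let $j_P$ be the largest $j\ge0$ with $I^j\times J^j\subset U''$.
Let $\widetilde U$ be the union of the rectangles $2(I^{j_P}\times J^{j_P})$. Then
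$2^{j_P}P\subset\widetilde U$, and $|\widetilde U|\le4|U''|\lesssim|U|$ by
\eqref{eq:dil}.

Now consider the rectangles with $j_P=j-1$. Those that share one side have disjoint
other sides, since none contains another. Those with $I\times J^j\not\subset U'$
have total area at most $2j|U|$, by \eqref{eq:oneside} with $W=U$ and the variables
exchanged. The others satisfy $I\times J^j\subset U'$ and
$I^j\times J^j\not\subset U''$. For them $J\subset G_I$ with $W=U'$, so their total
area is at most $2j|U'|$. Hence
$\sum_P4^{-j_P}|P|\lesssim\sum_jj4^{-j}|U|\lesssim|U|$. \qed

\section{Sharp bounds for rectangular and conical square functions}

We use real interpolation \cite[Ch.~5]{BL} in the following form, for scalar or
$\ell^2$-valued functions. Suppose that a linear operator $\mathcal A$ has norm
$O(1)$ on $L^2$, and that $\|\mathcal AF\|_4\le K|E|^{1/4}$ whenever
$|F|\le\ind_E$. Then
\begin{equation}\label{eq:interp}
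\|\mathcal A\|_{L^p\to L^p}\lesssim_pK^{4(\frac12-\frac1p)},\qquad2\le p<4 .
\end{equation}

\begin{theorem}\label{thm:D}
If $\{m_\omega\}$ is admissible with $N\ge2$ directions, then \eqref{eq:p} and
\eqref{eq:4} hold with $\{m_\omega(D)\}$ in place of $\{C_\tau^\circ\}$.
\end{theorem}

\begin{proof}
Let $|f|\le\ind_E$ with $|E|<\infty$. By \eqref{eq:dom},
Proposition~\ref{prop:carl}, Theorem~\ref{thm:C} and Lemma~\ref{lem:global},
\[
\Big\|\sum_\omega|m_\omega(D)f|^2\Big\|_2^2
\lesssim(\log N)\sum_Qa_Q(f)\lesssim(\log N)|E| .
\]
This is \eqref{eq:4}. Plancherel's theorem and \eqref{eq:interp} give \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:A}]
Take a smooth $\varphi$ supported in $[\frac12,2]$ with
$\sum_{k\in\Z}\varphi(2^{-k}t)=1$ for $t>0$. Let $m_{\tau,k}(\xi)$ be the symbol of
$C_\tau^\circ$ multiplied by $\varphi(2^{-k}|\xi|)$. The Littlewood--Paley
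inequality for Hilbert space valued functions \cite[Ch.~II, IV]{Stein} gives
\[
\Big\|\Big(\sum_\tau|C_\tau^\circ f|^2\Big)^{1/2}\Big\|_p\lesssim_p
\Big\|\Big(\sum_{\tau,k}|m_{\tau,k}(D)f|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty .
\]
The supports of the $m_{\tau,k}$ have bounded overlap. In coordinates whose first
axis bisects the cone, $m_{\tau,k}$ is supported where $|\xi_1|\le2^{k+1}$ and
$|\xi_2|\le2^k|\tau|$. Differentiating there gives
$|\partial_2^i\partial_1^jm_{\tau,k}|\lesssim(2^k|\tau|)^{-i}2^{-kj}$ for
$i+j\le2$. The family is thus admissible with $N$ directions, with
$\delta=2^{k+1}|\tau|$ and $\Delta=2^{k+4}$, and Theorem~\ref{thm:D} applies.
\end{proof}

\section{The polygon multiplier}

The deduction of Theorem~\ref{thm:B} follows \cite{C77} and \cite[\S7]{ADHPR}; only
its inputs have been simplified. We quote two classical facts. First, suppose that
the $\widehat{F_j}$ are supported in sectors of the annulus
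$||\xi|-1|\lesssim\delta$, of angular width $O(\delta^{1/2})$, whose central angles
are $\gtrsim\delta^{1/2}$ apart. Then \cite{F73,C77}
\begin{equation}\label{eq:rev}
\Big\|\sum_jF_j\Big\|_4\lesssim\|\{F_j\}\|_{L^4(\ell^2)} .
\end{equation}
Second, the Hilbert transform $H$ and the maximal operator $\M$ on the line satisfy
\cite{CF}
\begin{equation}\label{eq:CF}
\int|Hg|^2w\lesssim_r\int|g|^2(\M w^r)^{1/r},\qquad r>1,\ w\ge0 .
\end{equation}

\subsection{The decomposition}
We may assume that $N$ is large, that $\mathcal P$ has vertices $e^{2\pi ij/N}$,
and, by duality, that $2<p<4$. Put $\alpha=\frac12-\frac1p$. Choose $n$ with
$2^{-n}\simeq N^{-2}$ so that $\mathcal P$ contains the disc $|\xi|\le1-2^{-n}$. Let
$\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With
$d=1-|\xi|$, set $r_k=\chi(2^kd)-\chi(2^{k+1}d)$ for $2\le k<n$, and
$r_n=\chi(2^n|d|)$. Then
\[
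\ind_{\mathcal P}=\big(1-\chi(4d)\big)+\sum_{k=2}^{n-1}r_k+\ind_{\mathcal P}r_n .
\]
The first term is a fixed test function and is bounded on $L^p$.

Write $r_k=\sum_jm_{k,j}$ using a smooth angular partition of unity with
$\simeq2^{k/2}$ congruent pieces. For $k=n$ use $N$ pieces, the $j$-th supported in
the two sectors of the polygon adjacent to the $j$-th vertex. The family
$\{m_{k,j}\}$ is admissible with $O(N)$ directions, with $\delta\simeq2^{-k}$ and
$\Delta\simeq2^{-k/2}$.

\subsection{The inner annuli}
For $|f|\le\ind_E$, H\"older's inequality, \eqref{eq:rev} and Theorem~\ref{thm:D}
give
\[
\Big\|\sum_{k<n}r_k(D)f\Big\|_4^4
\lesssim n^3\sum_k\int\Big(\sum_j|m_{k,j}(D)f|^2\Big)^2
\le n^3\|\{m_{k,j}(D)f\}\|_{L^4(\ell^2)}^4\lesssim n^4|E| .
\]
By \eqref{eq:interp}, this part has norm $O_p(n^{4\alpha})$ on $L^p$.

\subsection{The boundary layer}
Let $H_j$ be the frequency projection onto the half-plane that contains
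$\mathcal P$ and is bounded by the side joining vertices $j-1$ and $j$. Let
$\widetilde m_j$ be a smooth bump on a slightly larger sector than that of
$m_{n,j}$, equal to $1$ on its support. Then
\begin{equation}\label{eq:bdry}
(\ind_{\mathcal P}r_n)(D)f=\sum_j\widetilde m_j(D)\,H_jH_{j+1}\,m_{n,j}(D)f .
\end{equation}
Let $V$ consist of the directions normal to the sides and those of the vertices. We
claim that
\begin{equation}\label{eq:vv}
\|\{H_jF_j\}\|_{L^p(\ell^2)}+\Big\|\sum_j\widetilde m_j(D)F_j\Big\|_p
\lesssim_pn^\alpha\|\{F_j\}\|_{L^p(\ell^2)} .
\end{equation}

Up to modulation, $H_j$ is a linear combination of the identity and a directional
Hilbert transform. Let $q=(p/2)'>2$ and $1<r<q/2$. By \eqref{eq:CF} on lines,
\[
\int\sum_j|H_jF_j|^2w\lesssim\int\sum_j|F_j|^2(\M_Vw^r)^{1/r}.
\]
Corollary~\ref{cor:katz} gives $\|(\M_Vw^r)^{1/r}\|_q\lesssim n^{1/q}\|w\|_q$. Since
$1/q=2\alpha$, duality proves the bound for the first term in \eqref{eq:vv}.

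The second operator is bounded on $L^2$ by Plancherel's theorem. Suppose that
$\sum_j|F_j|^2\le\ind_E$, and let $w\ge0$ have $\|w\|_2=1$. The kernel of
$\widetilde m_j(D)$ is dominated by an $L^1$-normalized, rapidly decreasing bump on
a rectangle with a side along $V$. By Cauchy--Schwarz and Corollary~\ref{cor:katz},
\[
\int\sum_j|\widetilde m_j(D)F_j|^2w\lesssim\int_E\M_Vw\lesssim(n|E|)^{1/2}.
\]
With \eqref{eq:rev} this gives
$\|\sum_j\widetilde m_j(D)F_j\|_4\lesssim(n|E|)^{1/4}$, and \eqref{eq:interp}
completes the proof of \eqref{eq:vv}.

Apply \eqref{eq:vv} three times in \eqref{eq:bdry}, and then Theorem~\ref{thm:D}.
The boundary layer has norm $O_p(n^{4\alpha})$. Since $n\simeq\log N$,
Theorem~\ref{thm:B} follows. \qed

\section{Lower bounds and concluding remarks}

\subsection{A Besicovitch configuration}
We use Keich's construction \cite{Kei}. Let $2^n\le N<2^{n+1}$. For
$\sigma\in\{0,1\}^n$, put
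\[
\ell_\sigma(x)=\sum_{i=1}^n\sigma_i2^{-i}\Big(x-\frac in\Big).
\]
These lines have distinct slopes $s_\sigma\in[0,1)$. Let $R_\sigma$ and $R_\sigma'$
be the parts of the strip $\{0\le y-\ell_\sigma(x)<2^{-n}\}$ above $[0,1]$ and
$[2,3]$ respectively.

The sets $R'_\sigma$ are disjoint. Indeed, if $\sigma$ and $\sigma'$ first differ at
the index $k$, then for $x\ge2$
\[
|\ell_\sigma(x)-\ell_{\sigma'}(x)|\ge
\Big(x-\frac kn\Big)\Big(2^{-k}-\sum_{k<i\le n}2^{-i}\Big)\ge2^{-n}.
\]
On the other hand, $Z=\bigcup_\sigma R_\sigma$ is small. For
$x\in[\frac{k-1}n,\frac kn]$, the sum of the first $k-1$ terms of $\ell_\sigma(x)$
takes at most $2^{k-1}$ values. The sum of the remaining terms lies in
$[-2^{2-k}/n,0]$. The section of $Z$ at $x$ thus has length at most
$2/n+2^{k-1-n}$, and $|Z|\le3/n$.

\subsection{Sharpness of Theorem~\ref{thm:A}}
For small $\varepsilon>0$, let
\[
\zeta_\sigma=\frac{(-s_\sigma,1)}{\varepsilon(1+s_\sigma^2)},\qquad
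f_\sigma(z)=e^{i\zeta_\sigma\cdot z}\ind_{R'_\sigma}(z),
\]
and let $\tau_\sigma$ be the interval of length $2\varepsilon$ centered at
$\arg\zeta_\sigma$. These intervals are disjoint; complete them to any family of $N$
disjoint intervals. As $\varepsilon\to0$,
\[
\varepsilon^{-1}\big(\arg(\zeta_\sigma+\xi)-\arg\zeta_\sigma\big)
\longrightarrow-(\xi_1+s_\sigma\xi_2).
\]
By Plancherel's theorem and dominated convergence,
$e^{-i\zeta_\sigma\cdot z}C^\circ_{\tau_\sigma}f_\sigma$ converges in $L^2$ to
\[
u(x)\,\ind_{[0,2^{-n})}\big(y-\ell_\sigma(x)\big),\qquad\text{where}\quad
\widehat u(t)=\beta(-t)\,\widehat{\ind_{[2,3]}}(t).
\]
The function $u$ is entire, nonzero and depends only on $\beta$, so
$\int_0^1|u|^2>0$. Hence
$\int_{R_\sigma}|C^\circ_{\tau_\sigma}f_\sigma|^2\gtrsim2^{-n}$ for all $\sigma$
when $\varepsilon$ is small enough.

Let $f=\sum_\sigma\pm f_\sigma$ with independent random signs. Then $|f|=\ind_E$
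with $|E|=1$, and
\[
\mathbb E\int_Z\sum_\tau|C^\circ_\tau f|^2\ge
\sum_\sigma\int_{R_\sigma}|C^\circ_{\tau_\sigma}f_\sigma|^2\gtrsim1 .
\]
For some choice of signs, H\"older's inequality on $Z$ now gives
\[
\|\{C_\tau^\circ f\}\|_{L^p(\ell^2)}\gtrsim|Z|^{\frac1p-\frac12}
\gtrsim(\log N)^{\frac12-\frac1p},\qquad2\le p\le4 .
\]
This completes the proof of Theorem~\ref{thm:A}. \qed

\subsection{Concluding remarks}
Theorem~\ref{thm:A} was deduced from Theorems~\ref{thm:C} and~\ref{thm:D} with no
further loss, so their dependence on $N$ is optimal as well. We have not treated the
weighted estimates or the rough square functions of \cite{ADHPR}, and we have not
improved the exponent in Theorem~\ref{thm:B}.

It is tempting to replace Section~\ref{sec:tiles} by an $L^2$ inequality with $A_1$
weights for Rubio de Francia's square function. That inequality is false already on
the line \cite{Krol,SS}.

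\end{document}
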